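\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Hm}{\mathcal H^{d-1}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We study zero sets of eigenfunctions $Pu=\mu^{2m}u$ of self-adjoint elliptic operators of order $2m$ with smooth coefficients on a closed $d$-dimensional manifold. For the Laplacian the zero set is $C/\mu$-dense and, by Logunov's theorem, has measure at least $c\mu$. We show that both statements fail for every even $m$ and every $d\ge3$. For a fixed operator on the torus, the zero sets of a sequence of eigenfunctions collapse to a closed curve and have measure at most $\mu^{1-(d-1)\gamma}$, where $\gamma$ is any prescribed positive number below $\frac{m-1}{m+3}$. This is optimal as $m\to\infty$: for every operator the measure is at least $c\mu^{2-d}$. For odd $m$ density always holds, even for sums of eigenfunctions.

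\smallskip
\noindent \textbf{Keywords.} Nodal sets; Yau's conjecture; higher order PDEs.

\smallskip
\noindent \textbf{Mathematics Subject Classification.} Primary 35J30; Secondary 35B05, 35P20, 58J50.
\end{abstract}

\title[Collapse of zero sets]{Collapse of zero sets for eigenfunctions of higher order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $d\ge2$. We call a differential operator $P$ of order $2m$ on $M$ \emph{admissible} if it has real $\mathcal C^\infty$ coefficients, is symmetric on $L^2(M)$, and has positive principal symbol. We are concerned with the zero set $Z_u$ of a real solution $u\not\equiv0$ of
\begin{align}
Pu=\mu^{2m}u
\end{align}
when the frequency $\mu>0$ is large.

For $P=-\Delta_g$ the zero set is large in two senses:
\begin{align}
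\dist(x,Z_u)&\le C/\mu\quad\text{for every }x\in M,\label{density}\\
\Hm(Z_u)&\ge c\mu.\label{yau}
\end{align}
The first estimate is classical. The second is the lower bound in Yau's conjecture. It was proved by Br\"uning \cite{Br} on surfaces, by Donnelly and Fefferman \cite{DF} for analytic metrics, and by Logunov \cite{Lo} for all smooth metrics.

\subsection*{Higher order operators}
Decio \cite{De} extended \eqref{density} to sums of Laplace eigenfunctions by treating such a sum as a solution of a higher order elliptic equation. He observed that his two proofs adapt to odd powers of the Laplacian, and that neither applies to $\Delta^2$. There is a local obstruction: for even $m$ the positive function $e^{\mu x_1}$ solves $\Delta^mu=\mu^{2m}u$.

On a closed manifold this obstruction need not be felt. The eigenfunctions of $\Delta_g^2$, for instance, are those of $\Delta_g$. Moreover, an eigenfunction of any admissible operator oscillates at frequency $\mu$ in the region that carries its $L^2$ mass. It is therefore natural to ask whether \eqref{density} and \eqref{yau} hold for all admissible operators, and if not, what replaces them. Our main result shows that both can fail by a wide margin.

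\begin{theorem}\label{main}
Let $d\ge3$, let $m\ge2$ be even, and let $0<\gamma<\frac{m-1}{m+3}$. There exist an admissible operator $P$ of order $2m$ on the flat torus $\T^d$, a closed geodesic $\Gamma$, and real eigenfunctions $u_n$ of $P$ with frequencies $\mu_n\to\infty$, such that
\begin{enumerate}[(a)]
\item $u_n>0$ at every point whose distance to $\Gamma$ is at least $\mu_n^{-\gamma}$;
\item $\Hm(Z_{u_n})\le\mu_n^{1-(d-1)\gamma}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The operator does not depend on $n$. For fourth order operators on $\T^3$ the bound in (b) is $\mu^{3/5+\epsilon}$. The measure of the zero set can even tend to zero: this happens in order $4$ when $d\ge7$, and in order $12$ when $d=3$.
\end{remark}

As $m\to\infty$ the exponent in (b) can be taken arbitrarily close to $2-d$. It cannot go any lower.

\begin{theorem}\label{lower}
For every admissible operator $P$ on $M$ there is $c>0$ such that
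$$\Hm(Z_u)\ge c\mu^{2-d}$$
for all real eigenfunctions $u$ of sufficiently large frequency $\mu$.
\end{theorem}

Thus, for $d\ge3$, the best exponent in a lower bound valid for all admissible operators is exactly $2-d$. As for density, in these dimensions the parity of $m$ decides the matter.

\begin{theorem}\label{odd}
Let $P$ be admissible of order $2m$ with $m$ odd. Let $f$ be a sum of $L$ real eigenfunctions with frequencies $\mu_1\le\dots\le\mu_L$. If $\mu_1\ge C_1(P,L)$, then $f$ has a zero in every ball of radius $C(P,L)/\mu_1$.
\end{theorem}

\begin{remark}
We do not determine the best exponent for a fixed even $m$. Nor do we decide whether \eqref{yau} holds for all admissible operators when $d=2$, or when $m\ge3$ is odd.
\end{remark}

\subsection*{Related work}
Upper bounds for the nodal measure in analytic higher order problems were proved by Kukavica \cite{Ku} and by Lin and Zhu \cite{LZ}; for clamped plates in smooth domains see \cite{LTY}. For the Laplacian of a smooth metric, counterexamples to the \emph{upper} bound in Yau's conjecture were given recently in \cite{OA}.

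The earlier result closest to Theorem \ref{main} that we know of is due to Enciso and Greilhuber \cite{EG}. They found clamped plate eigenfunctions of arbitrarily high frequency with no zeros in a fixed disk, on planar domains that depend on the frequency. There, as here, a non-oscillating solution dominates in the zero-free region. In Theorem \ref{main} the operator is fixed, there is no boundary, the zero-free region exhausts the complement of a curve, and the measure bound fails as well.

We build a solution from a chain of separated modes and absorb the gluing errors into the coefficients. This idea comes from the counterexamples of Pli\'s \cite{Pl} and Meshkov \cite{Me} in unique continuation. Theorems \ref{lower} and \ref{odd} are short adaptations of arguments of Colding and Minicozzi \cite{CM} and of \cite[Section 4]{De}, respectively.

\subsection*{The operator}
Let $m$ be even and put $D=d-1\geq2$. Write points of $\T^d=(\R/2\pi\Z)^d$ as $(x,y)$ with $x\in\T^D$ and $y\in\T$. Let $\Gamma=\{x=0\}$, and let $r$ be the distance to $\Gamma$. Near $\Gamma$ we have the rotation fields $X_{ij}=x_i\partial_{x_j}-x_j\partial_{x_i}$ and the spherical Laplacian $\Delta_S=\sum_{i<j}X_{ij}^2$. Fix a smooth function $0\le\vartheta(r)\le1$, equal to $1$ for $r\le1/2$ and to $0$ for $r\ge1$, and set
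\begin{align}\label{model}
P_0=\Delta_x^m+\partial_y^{2m}+\vartheta(r)\Big(r^2\partial_y^{2m}-\frac1{16}\Delta_S\,\partial_y^{2m-2}\Big).
\end{align}
This operator is symmetric. In the variables $(\zeta,\xi)$ dual to $(x,y)$ its principal symbol is at least $|\zeta|^{2m}+\xi^{2m}-\frac1{16}|\zeta|^2\xi^{2m-2}$, so it is admissible.

Let $\F$ be the Fr\'echet space of real symmetric operators of order at most two on $\T^d$ with smooth coefficients. Let $\F_0$ consist of those whose coefficients vanish near $\Gamma$. We will prove Theorem \ref{main} for $P=P_0+Q$, with $Q$ in a residual subset of the closure $\overline{\F_0}$.

Informally, the mechanism is as follows. Away from $\Gamma$ there is a positive solution that behaves like $e^{-\mu r}$. It needs a source near $\Gamma$, which an oscillating solution trapped there can supply. But a trapped solution normally needs a distance of order one to reach a decay rate above $\mu$. We shorten this distance by passing repeatedly from one angular mode to the next. Each mode is used close to a radius at which $m$ complex characteristic roots collide. Its decay rate varies there like an $m$-th root, and hence very quickly. The last term of \eqref{model} puts the collisions of successive modes at successive radii. The precise outcome is the following statement.

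\begin{proposition}\label{step}
Let $0<\gamma<\frac{m-1}{m+3}$, let $Q\in\F_0$, and let $\mathcal U$ be a neighborhood of $0$ in $\F$. Along a sequence $h\to0$ there exist $Q'\in\F_0\cap\mathcal U$, a number $\mu=(1+o(1))/h$ and a real smooth function $u$ with $(P_0+Q+Q')u=\mu^{2m}u$, such that:
\begin{enumerate}[(i)]
\item $u>0$ where $r\ge5h^\gamma$;
\item for every point $z$ with $r\le5h^\gamma$ there is $S(z)>0$ with
\begin{gather*}
\sup_{B(z,h)}|\partial^\alpha u|\le C_\alpha h^{-|\alpha|}S(z)\quad\text{for all }\alpha,\\
\max_{|\alpha|\le2m+4}|\partial^\alpha u(z)|\ge h^{C}S(z).
\end{gather*}
\end{enumerate}
The constants do not depend on $h$ or $z$.
\end{proposition}

Section 2 derives Theorem \ref{main} from Proposition \ref{step}, which is proved in Section 3. Sections 4 and 5 contain the proofs of Theorems \ref{lower} and \ref{odd}.

\section{From one eigenfunction to infinitely many}

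We use a theorem of Yomdin \cite{Yo}. For every integer $K\ge2$ there are $c_K,C_K>0$ with the following property. If $f$ is smooth on a closed ball $B\subset\R^d$ of radius $\rho$ and
\begin{align}\label{yomdin}
\rho^K\sup_B|\nabla^Kf|<c_K\sup_B|f|,
\end{align}
then $\Hm(Z_f\cap B)\le C_K\rho^{d-1}$.

Let $\mathcal O_n$ be the set of $Q\in\overline{\F_0}$ for which $P_0+Q$ has a real eigenfunction of frequency greater than $n$ satisfying (a) and (b) of Theorem \ref{main}. By Baire's theorem it suffices to show that the interior of $\mathcal O_n$ is dense in $\overline{\F_0}$.

Fix $\gamma<\gamma'<\frac{m-1}{m+3}$ and $0<\epsilon<D(\gamma'-\gamma)$. Given $Q\in\F_0$ and an open neighborhood $\mathcal U$ of $0$, apply Proposition \ref{step} with $\gamma'$ in place of $\gamma$, and put $\rho=h^{1+\epsilon}$. Let $z$ be a point with $r\le5h^{\gamma'}$, and let $K>2m+4$. By (ii), Taylor's formula and the equivalence of norms on polynomials of degree less than $K$,
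\begin{gather*}
\rho^K\sup_{B(z,\rho)}|\nabla^Ku|\le C'h^{K\epsilon}S(z),\\
\sup_{B(z,\rho)}|u|\ge\big(c'\rho^{2m+4}h^C-C'h^{K\epsilon}\big)S(z),
\end{gather*}
where $c'$ and $C'$ depend on $K$. Fix $K$ with $K\epsilon>C+(1+\epsilon)(2m+4)$. For small $h$, the function $u$ then satisfies \eqref{yomdin} on all these balls. Choose $O(h^{D\gamma'}\rho^{-d})$ of them that cover $\{r\le5h^{\gamma'}\}$.

Any smooth $\tilde u$ that is sufficiently close to $u$ in $\mathcal C^K$ is positive for $r\ge5h^{\gamma'}$ and satisfies \eqref{yomdin} on the chosen balls. Hence
$$\Hm(Z_{\tilde u})\le Ch^{D\gamma'-1-\epsilon}.$$
We fix $h$ so small that $\mu>n$ and that every such $\tilde u$ satisfies (a) and (b) for all frequencies close to $\mu$.

Next we make the eigenvalue simple. Put $W_iw=u\,\partial_iw-w\,\partial_iu$ for $1\le i\le d$. Suppose that $w$ is smooth and all $W_iw$ vanish, so that $w/u$ is locally constant on $\{u\ne0\}$. By (i) and (ii), every point has a neighborhood on which some $\partial^\alpha u$ has no zeros. Thus $\{u\ne0\}$ is dense, and on such a neighborhood $\partial^\alpha w/\partial^\alpha u$ is a smooth extension of $w/u$. This extension has zero gradient, so $w$ is a constant multiple of $u$.

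The eigenspace of $P_0+Q+Q'$ containing $u$ is finite dimensional. We can therefore choose a smooth $\chi\ge0$, vanishing near $\Gamma$, such that the quadratic form of
$$R=\sum_iW_i^*\chi W_i\in\F_0$$
is positive definite on the orthogonal complement of $u$ in that eigenspace. Also $Ru=0$. By first order perturbation theory \cite{Ka}, for small $t>0$ the number $\mu^{2m}$ is a simple eigenvalue of $P_0+Q+Q'+tR$, with eigenfunction $u$. We may assume that $Q'+tR\in\mathcal U$.

A simple eigenvalue and its normalized eigenfunction depend continuously on the perturbation in $\F$. By elliptic regularity this is true of the eigenfunction in the $\mathcal C^K$ norm. So $Q+Q'+tR$ is an interior point of $\mathcal O_n$. Since $\F_0$ is dense in $\overline{\F_0}$, Theorem \ref{main} follows.

\section{Proof of Proposition 1}

Choose $0<r_*\le1/2$ such that the coefficients of $Q$ vanish for $r\le r_*$. Let $N$ be a large integer, to be chosen in terms of $\mathcal U$. Constants may depend on $d,m,\gamma,Q$ and $N$. They never depend on $h$ or on the index $j$ introduced below, and all $o(\cdot)$ terms are uniform in $j$.

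We say that a function $F$ is \emph{controlled} by a positive function $S$ on a set if $|\partial^\alpha F|\le C_\alpha h^{-|\alpha|}S$ there for every $\alpha$. We say that $F$ is \emph{negligible} relative to $S$ if it is controlled by $h^NS$. Negligible errors will be absorbed into the operator by means of the following lemma.

\begin{lemma}\label{absorb}
Let $X_1,\dots,X_q$ be fixed smooth divergence-free vector fields, and let $f,F$ be real smooth functions. Suppose that on $\supp F$ the function $f$ is controlled by $S$, the function $F$ is negligible relative to $S$, and $|f|+\sum_i|X_if|\ge h^{D}S$. Then there are real smooth functions $a,V$, supported in $\supp F$, with
$$\sum_iX_i(aX_if)+Vf=F.$$
For each $K$ their $\mathcal C^K$ norms are $O(h^{N-b_K})$, with $b_K$ independent of $N$.
\end{lemma}

\begin{proof}
Take
$$\sigma=\frac F{f^2+\sum_i(X_if)^2},\qquad a=f\sigma,\qquad V=f\sigma-\sum_iX_i(\sigma X_if),$$
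extended by zero outside $\supp F$. The identity follows from the product rule. In the estimates the factors $S$ cancel, and each differentiation costs a fixed power of $h$.
\end{proof}

Note that the operator $\sum_iX_iaX_i+V$ is symmetric.

\subsection*{Choice of parameters}
The Fourier transform conjugates $\Delta^m+|x|^2$ on $\R^D$ to $-\Delta+|\zeta|^{2m}$. Hence the former operator has real radial Schwartz eigenfunctions $\Psi$ with arbitrarily large eigenvalues $\mathcal E$. Put $\beta=\frac{2m}{m+1}-2\gamma>0$ and
\begin{gather*}
k=\lfloor\mathcal E^{1/\beta}\rfloor,\qquad h=1/k,\qquad \delta^2=h^{\frac{2m}{m+1}}\mathcal E,\\
\mu^{2m}=k^{2m}(1+\delta^2),\qquad \psi(x)=\Psi(h^{-\frac m{m+1}}x).
\end{gather*}
We let $\mathcal E\to\infty$. Then $\delta=(1+o(1))h^\gamma$, $\mu=(1+o(1))/h$, and
\begin{align}\label{coreeq}
(h^2\Delta)^m\psi=(\delta^2-r^2)\psi\quad\text{on }\R^D.
\end{align}
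In particular $(P_0-\mu^{2m})(\psi\cos ky)=0$ for $r\le1/2$. Next define
$$\kappa=\frac{\delta^{2/(m-1)}}{\log k},\qquad \ell=\frac{\kappa^m}\delta,\qquad \omega=\frac{\kappa\ell}h=\frac{\delta^{(m+3)/(m-1)}}{h(\log k)^{m+1}}.$$
The hypothesis on $\gamma$ gives
\begin{align}\label{scales}
\omega\ge h^{-c},\qquad \kappa^m=o(\kappa\delta^2),\qquad h=o(\ell),\qquad \ell=o(\delta).
\end{align}
In particular $e^{-c\omega}$ is smaller than every power of $h$.

We will use the radial variable $s$ and the function $\Sigma$ given by
$$s=\frac{r^2-\delta^2}{\kappa^m},\qquad \Sigma(r)=16\Big(1-\frac{\delta^2}{r^2}\Big).$$
Let $r_j$ be the radius at which $s=j$, and put $I_j=[r_{j-1},r_{j+2}]$. Let $j_0$ be the least integer with $\Sigma(r_{j_0-1})\ge4\kappa$, and let $j_1$ be the largest integer with $r_{j_1+2}\le4\delta$. For $j_0\le j\le j_1$ the distance $r_{j+1}-r_j$ is comparable to $\ell$, and $\Sigma$ varies by $O(\kappa^m/\delta^2)=o(\kappa)$ on $I_j$.

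For $j_0\le j\le j_1+1$ let $n_j$ be the least positive integer for which $\Lambda_j=n_j(n_j+D-2)$ satisfies $h^2\Lambda_j\ge16(j+3)\kappa^m$. Then $n_j\le C\delta/h$. In this range consecutive values of $h^2n(n+D-2)$ differ by at most $Ch\delta=C\kappa^{m+1}/\omega=o(\kappa^m)$. Hence the $n_j$ are strictly increasing, and
$$U_j(r):=\delta^2+\frac{h^2\Lambda_j}{16}-r^2=\kappa^m\big(j+3-s+o(1)\big).$$
For $j_0\le j\le j_1$ define $\eta_j>0$ on $I_j$ by
\begin{align}\label{eta}
\eta_j^2=\frac{h^2\Lambda_j}{r^2}-U_j^{1/m}=\Sigma(r)-\kappa(j+3-s)^{1/m}+o(\kappa).
\end{align}
The second equality uses $h^2\Lambda_j/r^2=\Sigma+16U_j/r^2$ and \eqref{scales}. On $I_j$ we have $1\le j+3-s\le4$ and $\Sigma\ge4\kappa$, so $\Sigma/3\le\eta_j^2\le\Sigma\le16$. Formula \eqref{eta} also gives $\eta_j^2-\eta_{j+1}^2\ge c\kappa$, whence
\begin{align}\label{gap}
\eta_j-\eta_{j+1}\ge c\kappa\quad\text{on }I_j\cap I_{j+1}.
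\end{align}
The number $\eta_j/h$ will be the decay rate of the $j$-th wave. By \eqref{gap} each wave is overtaken by the next one. Nevertheless the rates follow the increasing function $\sqrt\Sigma/h$.

Let $Y_j$ be the zonal harmonic of degree $n_j$ on $\mathbf S^{D-1}$ that equals $1$ at its pole, viewed as a function of $x/|x|$. Then $\Delta_SY_j=-\Lambda_jY_j$ and $|Y_j|\le1$. By Bernstein's inequality $Y_j$ is controlled by $1$ for $r\ge\delta$. Moreover
\begin{align}\label{zonal}
Y_j^2+\sum_{a<b}(X_{ab}Y_j)^2\ge ch^{2(D-2)}.
\end{align}
Indeed, in terms of the polar angle $\theta$ we have $Y_j''+(D-2)\cot\theta\,Y_j'+\Lambda_jY_j=0$. So $(\sin\theta)^{2(D-2)}(\Lambda_jY_j^2+Y_j'^2)$ is nondecreasing on $(0,\pi/2)$. Since $Y_j\ge1/2$ for $\theta\le1/(2n_j)$, this gives \eqref{zonal} on one hemisphere, and the other follows by symmetry.

The eigenfunction will be assembled from three kinds of waves, described in the next three lemmas.

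\begin{lemma}\label{chain}
Let $j_0\le j\le j_1$, and let $\phi_j>0$ solve $h\phi_j'=-\eta_j\phi_j$ on $I_j$. There is a function $w_j(r)\ge c\phi_j$ on $I_j$, controlled by $\phi_j$, such that
$$(P_0-\mu^{2m})(w_jY_j\cos ky)=e_j(r)\,w_jY_j\cos ky,$$
where $e_j$ is negligible relative to $1$.
\end{lemma}

\begin{lemma}\label{core}
Let $J(r)=\max_{0\le i<2m}h^i|\nabla^i\psi|$. For $r\le6\delta$ the function $J$ is positive, it changes by a bounded factor over distances of order $h$, and it controls $\psi$. There are $S_0>0$ and a ring
$$\mathcal A=\{r_{\mathcal A}\le r\le r_{\mathcal A}+ch\}\subset\{j_0-0.3\le s\le j_0-0.2\}$$
on which $|\psi|$ and $J$ are comparable to $S_0$. For any fixed $A>0$ and all small $h$,
\begin{align}\label{coredecay}
J\le S_0\exp(-A\sqrt\kappa\,\ell/h)\quad\text{for }j_0\le s\le j_0+1.
\end{align}
\end{lemma}

\begin{lemma}\label{positive}
There is a smooth function $G>0$ on $\T^d\setminus\Gamma$ with the following properties. For $r\le r_*$ it depends only on $r$ and solves $P_0G=\mu^{2m}G$. For $\delta\le r\le r_*$ it satisfies $hG'/G=-1+o(1)$. For $r\ge\delta$ it is controlled by itself, and $(P_0+Q-\mu^{2m})G$ is negligible relative to $G$.
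\end{lemma}

We first complete the proof of the proposition, and then prove these lemmas.

\subsection*{Gluing the waves}
Multiplying by positive constants, we arrange that
$$\phi_{j_0}(r_{\mathcal A})=G(r_{\mathcal A})=e^{-\omega}S_0,\qquad \phi_j(r_{j+1})=\phi_{j+1}(r_{j+1}).$$
Integrating \eqref{gap} gives, for $j_0\le j<j_1$,
\begin{align}\label{dom1}
\begin{aligned}
\phi_{j+1}&\le e^{-c\omega}\phi_j&&\text{for }j\le s\le j+0.9,\\
\phi_j&\le e^{-c\omega}\phi_{j+1}&&\text{for }j+1.1\le s\le j+2.
\end{aligned}
\end{align}
We have $\eta_{j_0}\le C\sqrt\kappa$ and $\omega\le\sqrt\kappa\,\ell/h$. So \eqref{coredecay}, with $A$ large, gives
\begin{align}\label{dom2}
J\le e^{-\omega}\phi_{j_0}\quad\text{for }j_0\le s\le j_0+1.
\end{align}
For $r\ge2\delta$ we have $\Sigma\ge12$, and hence $\eta_j\ge3$. Between $r_{\mathcal A}=(1+o(1))\delta$ and $r=(4+o(1))\delta$ the chain of functions $\phi_j$ therefore decreases at least by the factor $e^{(6+o(1))\delta/h}$. The function $G$ decreases only by the factor $e^{(3+o(1))\delta/h}$. Since $\delta/h\ge\omega$,
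\begin{align}\label{dom3}
\phi_{j_1}\le e^{-\omega}G\quad\text{for }j_1+1\le s\le j_1+2.
\end{align}

We count $\psi$ as the wave with index $j_0-1$, by setting $w_{j_0-1}=\psi$, $Y_{j_0-1}=1$ and $\Lambda_{j_0-1}=0$. Choose radial cut-off functions, all controlled by $1$, as follows.
\begin{itemize}
\item $\chi_*$ passes from $0$ to $1$ across the ring $\mathcal A$.
\item $\chi_{j_0-1}=1$ for $s\le j_0+0.2$, and $\chi_{j_0-1}=0$ for $s\ge j_0+0.3$.
\item For $j_0\le j\le j_1$, we have $\chi_j=1$ for $j-0.2\le s\le j+1.2$, and $\chi_j$ is supported in $j-0.3\le s\le j+1.3$. In addition $\chi_{j_0}=\chi_*$ for $s\le j_0$.
\end{itemize}
Define
\begin{align}
v(x)=\sum_{j=j_0-1}^{j_1}\chi_jw_jY_j,\qquad u=v\cos ky+\chi_*G.
\end{align}
Since $v=0$ for $r\ge4\delta$, property (i) holds. We now remove the error $(P_0+Q-\mu^{2m})u$ in three steps, without changing $u$.

\smallskip
\noindent\textit{Step 1: the errors $e_j$.} For $i=j\pm1$ put
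$$T_{j,i}=\frac{\Delta_S-h^2\Lambda_i\partial_y^2}{\Lambda_i-\Lambda_j}.$$
This operator fixes the functions $f(r)Y_j\cos ky$. It annihilates the functions $f(r)Y_i\cos ky$ and the functions of $r$ alone. Choose radial functions $\varphi_j^-$ and $\varphi_j^+$, controlled by $1$, whose sum is $1$ on $\supp\chi_j$, and which are supported in $j-0.4\le s\le j+0.6$ and $j+0.4\le s\le j+1.4$ respectively. On $\supp\varphi_j^\pm$ the only terms present in $v$ are those with indices $j$ and $j\pm1$. Hence
$$Q_1=-\sum_{j=j_0}^{j_1}\sum_\pm\varphi_j^\pm e_jT_{j,j\pm1}\quad\text{satisfies}\quad Q_1u=-\sum_{j=j_0}^{j_1}\chi_je_jw_jY_j\cos ky.$$
Radial factors commute with $T_{j,i}$, so $Q_1\in\F_0$. Its coefficients are negligible relative to $1$.

What remains is
$$(P_0+Q+Q_1-\mu^{2m})u=F'(x)\cos ky+F''.$$
Here $F''$ collects the cut-off errors on $\mathcal A$, the error from the outer cut-off of the last wave, and the error in Lemma \ref{positive}. The function $F'$ collects the commutators $[\Delta_x^m,\chi_j](w_jY_j)$ on all the other transition zones.

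\smallskip
\noindent\textit{Step 2: the error $F'$.} By \eqref{dom1} and \eqref{dom2}, on each of these zones there is an index $i\ge j_0$ such that $v-w_iY_i$ is controlled by $e^{-c\omega}\phi_i$, and $F'$ is negligible relative to $\phi_i$. By \eqref{zonal}, Lemma \ref{absorb} applies to $v$ and $F'$, with $S=\phi_i$ and the rotation fields. It gives functions $a(x)$ and $V(x)$. Put
$$Q_2=-\sum_{p<q}X_{pq}\,a\,X_{pq}+h^2V\partial_y^2\in\F_0.$$
This operator annihilates functions of $r$ alone, so $Q_2u=-F'\cos ky$.

\smallskip
\noindent\textit{Step 3: the error $F''$.} On $\mathcal A$ the difference $u-\psi\cos ky$ is controlled by $e^{-\omega}S_0$. Thus $|u|+|\partial_yu|\ge cS_0$ there, and $F''$ is negligible relative to $S_0$. On the rest of $\supp F''$ we use \eqref{dom3} and Lemma \ref{positive}. They show that $u\ge G/2$, that $u$ is controlled by $G$, and that $F''$ is negligible relative to $G$. Lemma \ref{absorb}, with the single field $\partial_y$, gives $Q_3\in\F_0$ with $Q_3u=-F''$.

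\smallskip
With $Q'=Q_1+Q_2+Q_3$ we have $(P_0+Q+Q')u=\mu^{2m}u$. The neighborhood $\mathcal U$ contains a ball in some $\mathcal C^K$ norm. So $Q'\in\mathcal U$ if $N$ is chosen large and then $h$ is small.

It remains to check (ii). Call $J$, $\phi_j$ and $G$ the sizes of the corresponding terms of $u$. Let $S(z)$ be the largest size at $z$ among the terms whose cut-off does not vanish identically on $B(z,h)$. There are at most three such terms, and their sizes change by bounded factors on $B(z,h)$. This gives the upper bounds in (ii).

Near its transition zones every term is dominated by another one, by \eqref{dom1}--\eqref{dom3} and the normalization on $\mathcal A$. So the term that attains $S(z)$ has cut-off equal to $1$ on $B(z,h)$. If this term is $G$, the lower bound follows from $(1+h^2\partial_y^2)u=G$.

Otherwise the term has some index $j$. The identities
$$h^2\partial_y^2u=-v\cos ky,\qquad h^3\partial_y^3u=v\sin ky$$
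bound the derivatives of $v$ at $z$ by those of $u$, at the cost of three more derivatives. At most one other term of $v$, with index $i$ say, is present near $z$. The operator $\Delta_S+\Lambda_i$ removes it and multiplies $w_jY_j$ by a nonzero integer. Hence the derivatives of $w_jY_j$ at $z$ of order less than $2m$ are at most $Ch^{-2}\max_{|\alpha|\le2m+4}|\partial^\alpha u(z)|$. The lower bound in (ii) now follows from \eqref{zonal} if $j\ge j_0$, and from the definition of $J$ if $j=j_0-1$.

\subsection*{Construction of the waves}

\begin{proof}[Proof of Lemma \ref{chain}]
Let $\Delta_j=\partial_r^2+\frac{D-1}r\partial_r-\frac{\Lambda_j}{r^2}$. By \eqref{model}, for a radial function $w$,
$$(P_0-\mu^{2m})(wY_j\cos ky)=k^{2m}\big[(h^2\Delta_j)^mw-U_jw\big]Y_j\cos ky.$$
By \eqref{eta},
$$\phi_j^{-1}h^2\Delta_j\phi_j=-U_j^{1/m}-h\Big(2\eta_j\partial_r+\eta_j'+\frac{D-1}r\eta_j\Big)+h^2\Big(\partial_r^2+\frac{D-1}r\partial_r\Big).$$
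Write $r=r_j+\ell t$, so that $t$ ranges over an interval of bounded length. Put
$$\bar\eta=\Sigma(r_j)^{1/2},\qquad\tilde\eta=\eta_j/\bar\eta,\qquad q=U_j^{1/m}/\kappa,\qquad\varepsilon=\bar\eta/\omega\le4h^c.$$
The $t$-derivatives of $\eta_j^2$ of positive order are $O(\kappa)$, and $\bar\eta^2\ge4\kappa$. So $q$ and $\tilde\eta$ are bounded above and below by positive constants and have bounded $t$-derivatives of every order. The conjugated operator equals $-\kappa(q+\varepsilon B_1+\varepsilon^2B_2)$, where
$$B_1=2\tilde\eta\,\partial_t+(\partial_t\tilde\eta)+(D-1)\frac\ell r\tilde\eta,\qquad B_2=-\frac\kappa{\bar\eta^2}\Big(\partial_t^2+(D-1)\frac\ell r\partial_t\Big).$$
Since $m$ is even and $U_j=\kappa^mq^m$, it follows that
$$\phi_j^{-1}\big[(h^2\Delta_j)^m-U_j\big]\phi_j=\kappa^m\varepsilon(\mathcal T+\varepsilon\mathcal R),\qquad\mathcal T=2mq^{m-1}\tilde\eta\,\partial_t+b(t).$$
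The function $b$ and the coefficients of the differential operator $\mathcal R$ are real and uniformly bounded, together with all their derivatives.

Solve $\mathcal TA_0=0$ with $A_0(0)=1$, and then $\mathcal TA_{i+1}=-\mathcal RA_i$ with $A_{i+1}(0)=0$. Each $A_i$ is bounded with all its derivatives, and $A_0\ge c$. For fixed $\nu$ and small $h$, the sum $A=\sum_{i\le\nu}\varepsilon^iA_i$ satisfies $A\ge c/2$ and $(\mathcal T+\varepsilon\mathcal R)A=\varepsilon^{\nu+1}\mathcal RA_\nu$. Put $w_j=\phi_jA$. Then
$$e_j=k^{2m}\kappa^m\varepsilon^{\nu+2}\,\mathcal RA_\nu/A.$$
Since $\ell\ge h$, the lemma follows once $\nu$ is large enough in terms of $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{core}]
For $r\ge h$, equation \eqref{coreeq} is an ordinary differential equation of order $2m$ in the variable $r/h$. In the range considered its coefficients are bounded with all their derivatives. The first assertions about $J$ follow there from Gronwall's inequality. For $r\le Ch$ we use instead that the smooth radial solutions form a space of dimension $m$. In the variable $x/h$ this space converges smoothly, as $h\to0$, to the span of $1,|x/h|^2,\dots,|x/h|^{2m-2}$. This gives the same assertions near the origin.

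Interpolating between $\psi$ and its derivative of order $2m$, we also get $\max_{[r,r+h]}|\psi|\ge cJ(r)$ for $\delta\le r\le5\delta$. Hence
\begin{align}\label{sub}
|\psi|\ge cJ(r)\ \text{ on a subinterval of $[r,r+h]$ of length $ch$.}
\end{align}

For $r\ge r_{j_0-1}$ we have $r^2-\delta^2\ge\kappa\delta^2/4$. Put $\eta_*=(\kappa\delta^2/4)^{1/(2m)}$. By \eqref{scales}, $\eta_*/\sqrt\kappa\to\infty$. Let $I(\rho)=\int_{|x|>\rho}\psi^2$, and let $\ell_0=C_*h/\eta_*$, where $C_*$ is a large constant. Note that $h\le\ell_0=o(\ell)$. Given $\rho\ge r_{j_0-1}$, take a radial cut-off $\chi$ that passes from $0$ at $\rho$ to $1$ at $\rho+\ell_0$, with $|\nabla^i\chi|\le C\ell_0^{-i}$. We use the Caccioppoli inequality
\begin{align}\label{cacc}
\int\chi^{2m}\psi\,\Delta^m\psi\ge-C\ell_0^{-2m}I(\rho).
\end{align}
To verify it, put $a_0=I(\rho)^{1/2}$ and $a_i=\ell_0^i\|\chi^i\nabla^i\psi\|_2$. Integration by parts gives $a_i^2\le Ca_{i-1}(a_i+a_{i+1})$. Hence $a_i\le\tau a_m+C_\tau a_0$ for $i<m$ and any $\tau>0$. As $m$ is even, the left side of \eqref{cacc} equals $\int\nabla^m(\chi^{2m}\psi)\cdot\nabla^m\psi$. This is at least $\ell_0^{-2m}(a_m^2-Ca_m\sum_{i<m}a_i)$, and \eqref{cacc} follows.

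Together with \eqref{coreeq}, it yields $\eta_*^{2m}I(\rho+\ell_0)\le C(h/\ell_0)^{2m}I(\rho)$. We fix $C_*$ so that
$$I(\rho+\ell_0)\le I(\rho)/4\quad\text{for }\rho\ge r_{j_0-1}.$$
Let $\rho_0$ be the radius at which $s=j_0-0.3$, and let $S_0$ be the maximum of $J$ on $[\rho_0,\rho_0+\ell_0]$. Applying \eqref{sub} at a maximum point gives the ring $\mathcal A$. Moreover
$$I(\rho_0)\le\tfrac43\big(I(\rho_0)-I(\rho_0+\ell_0)\big)\le CS_0^2.$$
If $j_0\le s\le j_0+1$, then $r-\rho_0\ge c\ell$, and \eqref{sub} gives
$$J(r)^2\le Ch^{-D}I(r)\le Ch^{-D}S_0^2\exp(-c\eta_*\ell/h).$$
Since $\eta_*/\sqrt\kappa\to\infty$ and $\sqrt\kappa\,\ell/h\ge h^{-c}$, this implies \eqref{coredecay}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{positive}]
Lift $P_0+Q$ to $\R^D\times\T$ and restrict $x$ to the cube $[-4,4]^D$. In this proof $r=|x|$. Let $G_0=r^{1-D/2}K_{D/2-1}(\mu r)$, where $K_{D/2-1}$ is the modified Bessel function. Then $G_0>0$ and $\Delta_xG_0=\mu^2G_0$ for $r>0$, so $P_0G_0=\mu^{2m}G_0$. The standard asymptotic expansion, which may be differentiated, gives $G_0'/G_0=-\mu+O(1/r)$ for $\mu r\ge1$. Since $Q$ has order at most $2\le2m-2$,
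$$G_0^{-1}(P_0+Q-\mu^{2m})G_0=\mu^{2m-1}\big(-2m\,\partial_r+\mu^{-1}\mathcal R\big).$$
For $r\ge r_*/2$ the coefficients of the differential operator $\mathcal R$ are uniformly bounded with all their derivatives. Also $\mathcal R1=0$ for $r\le r_*$.

Put $A_0=1$, and solve $2m\,\partial_rA_{i+1}=\mathcal RA_i$ along rays, with $A_{i+1}=0$ for $r\le r_*$. For a large fixed $\nu$ and small $h$, the function $G_1=G_0\sum_{i\le\nu}\mu^{-i}A_i$ is comparable to $G_0$. It equals $G_0$ for $r\le r_*$, and $(P_0+Q-\mu^{2m})G_1$ is negligible relative to $G_0$.

Take a fixed smooth $\chi(x)\ge0$, supported inside the cube and equal to $1$ on $[-3.5,3.5]^D$. Define
$$G(x,y)=\sum_{p\in2\pi\Z^D}(\chi G_1)(x-p,y).$$
This function is positive, and it equals $G_0$ within distance $r_*$ of $\Gamma$. Suppose that a derivative of $\chi(x-p)$ is nonzero. Then some coordinate of $x-p$ has absolute value at least $3.5>\pi$. So the lattice point nearest to $x$ is closer than $p$ by a fixed amount. The errors caused by $\chi$ are therefore controlled by $e^{-c\mu}G$, and the lemma follows.
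\end{proof}

This completes the proofs of Proposition \ref{step} and Theorem \ref{main}.

\section{A lower bound for every operator}

We now prove Theorem \ref{lower}. We use H\"ormander's estimate \cite{Ho}, valid for eigenfunctions of any admissible operator:
\begin{align}\label{hor}
\|u\|_\infty\le C\mu^{(d-1)/2}\|u\|_2.
\end{align}
Let $R$ be a large constant, and let $\mu$ be large in terms of $R$. Cover $M$ by balls $B$ of radius $R/\mu$ such that no point lies in more than $A=A(M,g)$ of the balls $4B$. Call $B$ good if $\int_{4B}|u|\le2A\int_B|u|$ and $u\not\equiv0$ in $B$. The other balls carry at most half of $\|u\|_1$. By \eqref{hor}, the number of good balls is therefore at least
$$c_R\,\mu^d\frac{\|u\|_1}{\|u\|_\infty}\ge c_R\,\mu^d\frac{\|u\|_2^2}{\|u\|_\infty^2}\ge c_R'\,\mu.$$

Let $B$ be good, and let $0\le\chi\le1$ be a standard cut-off, equal to $1$ on $B$ and supported in $2B$. Then
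$$\Big|\int\chi u\Big|=\mu^{-2m}\Big|\int uP\chi\Big|\le CR^{-2m}\int_{2B}|u|\le2ACR^{-2m}\int\chi|u|.$$
Fix $R$ so that $2ACR^{-2m}\le1/2$. Then the positive and negative parts of $u$ both have integral at least $\frac14\int_B|u|$ over $2B$. Interior elliptic estimates at scale $1/\mu$ give
$$\sup_{2B}|u|\le C\mu^d\int_{4B}|u|\le2AC\mu^d\int_B|u|.$$
So both $\{u>0\}$ and $\{u<0\}$ occupy a fixed proportion of $2B$. The relative isoperimetric inequality gives $\Hm(Z_u\cap2B)\ge c\mu^{1-d}$. Summing over the good balls, which have bounded overlap, we obtain $\Hm(Z_u)\ge c\mu^{2-d}$.

\section{The remaining orders}

Finally we prove Theorem \ref{odd}, with the test function used in \cite[Section 4]{De}. Take normal coordinates at a point of $M$ and a small radius $R$. Put
$$\sigma=1-|x|^2/R^2,\qquad w=\max(\sigma,0)^K,\qquad K=2mL+1.$$
Then $w$ is a compactly supported function of class $\mathcal C^{2mL}$. Let $p(x,\xi)$ be the principal symbol of $P$. Since $m$ is odd, the principal part of $-P$ is $p(x,\partial)$. For $1\le q\le L$ and $|x|<R$ we therefore have
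$$(-P)^qw=R^{-2mq}\sigma^{K-2mq}\Big(\frac{K!}{(K-2mq)!}\,p(x,2x/R)^q+O(\sigma)\Big),$$
uniformly in $R$ and in the center. By ellipticity the right side is positive when $\sigma\le\sigma_0(P,L)$. When $\sigma\ge\sigma_0$ it is $O(R^{-2mq}w)$. Thus $(-P)^qw\ge-CR^{-2mq}w$ in the whole ball.

Expanding the product, we get
$$\prod_{j=1}^L\big(1-\mu_j^{-2m}P\big)w\ge\Big(1-C\sum_{q=1}^L(\mu_1R)^{-2mq}\Big)w\ge\frac w2,$$
provided that $R=C(P,L)/\mu_1$ with a sufficiently large constant. This radius is small when $\mu_1\ge C_1(P,L)$. The product is symmetric and annihilates $f$, so
$$\int_{|x|<R}f\,\prod_{j=1}^L\big(1-\mu_j^{-2m}P\big)w=0.$$
Hence $f$ has a zero in the ball, and Theorem \ref{odd} is proved.

\end{document}
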